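\documentclass[12pt]{iopart}
\usepackage{iopams}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\nb}{\bar{\nu}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Real}{\mathrm{Re}\,}

\begin{document}

\title[Diffusion and trapping in an expanding sphere]{Diffusion and trapping of particles in an expanding sphere: exact solutions beyond parabolic growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider particles that diffuse, and are repeatedly trapped, inside a $d$-dimensional sphere whose absorbing surface recedes as $t^\alpha$. The known exact solution for a growing grain replaces the traps by an effective diffusivity and requires $\alpha=1/2$. We keep the distribution of trapping times. For every $0<\alpha<1/2$ and every $d$, we solve exactly the problem with stable trapping times of index $\beta=2\alpha$. The Mellin transform of the release time is a ratio of Fox--Wright functions, which reduce to Kummer functions at $\beta=1$. The surviving fraction decays as $t^{-\theta}$, and we determine $\theta$, the amplitude and the limiting density profile. For general traps with tail index $\kappa$, the exponent at critical growth is shown to be $\min(\theta,\kappa)$. For parabolic growth the effective diffusivity therefore gives the right exponent precisely when $\kappa\ge\theta$. We also derive the asymptotic survival law for slow growth and, for stable traps, an integral test for permanent retention under fast growth.
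\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Whether a diffusing particle can avoid a receding absorbing wall is a basic question of first-passage theory (Redner 2001). The answer is most delicate when the wall and the particle spread at the same rate.

Breiman (1967) and Shepp (1967) treated Brownian motion between walls receding as $t^{1/2}$. The survival probability then decays with an exponent fixed by a zero of a Kummer function. Slower walls were analysed by Novikov (1981). Krapivsky and Redner (1996) surveyed the slow, marginal and fast regimes, and Bray and Smith (2007) solved the linearly expanding sphere. Allwright (2022) separated the variables in a ball whenever $R(t)^2$ is quadratic in $t$. Among the growth laws $R\sim t^\alpha$ this admits $\alpha=1/2$ and $\alpha=1$.

Forsberg and Massih (2008) applied these ideas to impurities in a growing grain. They obtained Kummer-function solutions for $\alpha=1/2$, and approximations for slow and fast growth. Their treatment has two limitations. First, measured growth exponents are commonly below $1/2$ (Atkinson 1988). Second, the traps in the grain enter only through the effective diffusivity of Speight (1969). This reduction needs a finite mean trapping time, whereas a spread of trap depths produces power-law trapping times whose mean can be infinite (Bouchaud and Georges 1990).

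Less is known when the trapping is kept. In a fixed domain, survival is governed by the tail of the trapping time (Grebenkov 2010, Ascione \textit{et al} 2020). Ascione \textit{et al} (2022) studied a half-line with a receding wall. They showed that the motion starts afresh at the crossing time, and used this to represent the density. Roscani (2017) gave particular Wright-function solutions of a one-dimensional fractional equation with a moving boundary. Le Vot \textit{et al} (2017) considered the different situation in which an expanding medium carries the particles with it. For the free particle in one dimension, an integral test and laws of the iterated logarithm are due to Nane (2009) and Magdziarz and Schilling (2015). We know of no earlier closed form for the release time, or determination of the survival exponent, with both trapping and an expanding sphere.

Here we show that the parabolic solution is the endpoint of a family of exact solutions, one for each $\alpha\le1/2$, and we use this family to treat general traps and growth laws. The martingale method is that of Shepp (1967). Series that generalize the Kummer function in a similar spirit were used by Patie (2008) for self-similar processes with spatial jumps. The model is set up in section \ref{sec:eqs} and solved in section \ref{sec:general}. Section \ref{sec:special} gives special and limiting forms. The long-time laws are proved in section \ref{sec:evaluate}, and section \ref{sec:summary} collects the results.

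\section{Equations of motion}
\label{sec:eqs}

Let $u$ be an internal clock that runs only while the particle moves. The position is a Brownian motion $B_u$ with generator $D\nabla^2$, where $D$ is the intrinsic diffusivity. The physical time $\sigma_u$ is a strictly increasing L\'evy process, independent of $B$, whose jumps are the stays in traps:
\begin{equation}
\E\, e^{-\lambda\sigma_u}=e^{-u\psi(\lambda)},\qquad
\psi(\lambda)=b\lambda+\int_0^\infty(1-e^{-\lambda y})\,\nu(dy).
\end{equation}
Thus $\nb(y)=\nu(y,\infty)$ is the rate of captures that last longer than $y$. The position at time $t$ is $X(t)=B_{U(t)}$, where $U(t)=\inf\{u:\sigma_u>t\}$.

The radius $R(t)$ is continuous and nondecreasing, with $R(0)=R_0>0$. The initial position has an isotropic distribution in $r<R_0$, and $\langle\cdot\rangle$ denotes the average over it. The particle is released at the first time $T$ at which $|X(t)|=R(t)$. The surviving fraction is $S(t)=\PP(T>t)$.

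We take this process as the definition of the model. Its macroscopic form, for the total density $C$ and the density $n$ of the moving particles, is
\begin{equation}
\label{eqn:macro}
\frac{\partial C}{\partial t}=D\nabla^2n,\qquad
C(r,t)=b\,n(r,t)+\int_0^t\nb(t-t')\,n(r,t')\,dt'
\end{equation}
in $r<R(t)$, with $n=0$ for $r\ge R(t)$. For $\nu=0$ this is the equation of Forsberg and Massih (2008). Speight's traps have $b=1$ and $\nb(y)=g_0e^{-y/\tau_0}$. \emph{Stable traps} have $\psi(\lambda)=\lambda^\beta$ with $0<\beta<1$, that is, $b=0$ and $\nb(y)=y^{-\beta}/\Gamma(1-\beta)$.

We say that the traps have \emph{tail index} $\kappa\in(0,\infty)$ if $\nb$ is regularly varying at infinity with index $-\kappa$. We put $\kappa=\infty$ if $\int_1^\infty y^p\nu(dy)<\infty$ for all $p$. In either case $\psi$ is regularly varying at $0$ with index
\[
\beta=\min(\kappa,1).
\]
For $\kappa<1$ we have $\psi(1/t)\sim\Gamma(1-\kappa)\nb(t)$. For $\kappa>1$ we have $\psi'(0)<\infty$, and the effective diffusivity is $D/\psi'(0)$. These facts, and the theorems of Karamata and Potter used below, are in Bingham \textit{et al} (1987, chapter 1). We also need the elementary bounds
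\begin{equation}
\label{eqn:elem}
\fl
\nb(t)\le2\psi(1/t),\qquad \psi(a\lambda)\le a\psi(\lambda)\ \ (a\ge1),\qquad
\E\,U(t)\le e/\psi(1/t).
\end{equation}
The last follows by integrating $\PP(\sigma_u\le t)\le e^{1-u\psi(1/t)}$ over $u$. Throughout, $c,c_1,c_2,\dots$ are positive constants, and $c$ may change from line to line.

Because $R$ does not decrease, a particle cannot be absorbed while it is trapped. More precisely, let $\zeta=\inf\{u:|B_u|\ge R(\sigma_{u-})\}$. If $\zeta<\infty$, then $|B_\zeta|=R(\sigma_{\zeta-})$, since $B$ is continuous and $R(\sigma_{u-})$ is nondecreasing and left-continuous. Given $\sigma$, such an equality has probability zero at each of the countably many jump times. So $\sigma$ does not jump at $\zeta$, and almost surely
\begin{equation}
\label{eqn:exit}
T=\sigma_\zeta,\qquad |B_\zeta|=R(T),\qquad \{T>t\}=\{\zeta>U(t)\}.
\end{equation}
Here $T=\infty$ if $\zeta=\infty$. Since $X(t)$ has a density for $t>0$, the function $S$ is continuous.

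Let $m(t)=\E[\zeta\wedge U(t)]$ be the mean internal time spent in the sphere up to time $t$. Summing over the stays in traps that straddle $t$ (the compensation formula) gives, for $f\ge0$ vanishing on $[0,t]$,
\begin{equation}
\label{eqn:jump}
\E\big[f(\sigma_{U(t)});\,T>t\big]=\int_0^t dm(v)\int_0^\infty f(v+y)\,\nu(dy).
\end{equation}
In particular,
\begin{equation}
\label{eqn:onetrap}
S(t)\ge m(t)\,\nb(t).
\end{equation}

The pair $(B_u,\sigma_u)$ is a Markov process with generator
\begin{equation}
\label{eqn:gen}
\fl
\LL f=D\nabla^2f+\int_{[0,\infty)}\partial_tf(x,t+y)\,\Pi(dy),\qquad
\Pi(dy)=b\,\delta_0(dy)+\nb(y)\,dy .
\end{equation}
Jumps never leave the region $r\le R(t)$, so only values of $f$ in that region occur. Suppose that $f$ is smooth there and that $|f|+|\LL f|\le c(1+t)^p$ for some $p<\kappa$. By It\^o's formula and $\E(1+\sigma_u)^p<\infty$, the process $f(B_u,\sigma_u)$ stopped at $\zeta$ is then a martingale, a supermartingale or a submartingale, according as $\LL f=0$, $\LL f\le0$ or $\LL f\ge0$. We may also stop it at $U(t)$, because for $0<p<\kappa$
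\[
\E\,\sigma_{U(t)}^p\le(2t)^p+\E\,U(t)\int_t^\infty(2y)^p\nu(dy)<\infty .
\]

Finally, the law of $T$ determines the density. Normalize $C$ to unit initial mass and let $\hat C(q,t)$ be its spatial Fourier transform. The strong Markov property at $\zeta$ and isotropy give, as in the one-dimensional formula of Ascione \textit{et al} (2022),
\begin{equation}
\label{eqn:density}
\hat C(q,t)=\hat C(q,0)\,e(q,t)+\int_0^t\Lambda\big(qR(t')\big)\,e(q,t-t')\,dS(t').
\end{equation}
Here $\Lambda(q)={}_0F_1(;d/2;-q^2/4)$ is the transform of the uniform distribution on the unit sphere, and $e(q,t)=\E\,e^{-Dq^2U(t)}$. For stable traps $e(q,t)$ is the Mittag-Leffler function $E_\beta(-Dq^2t^\beta)$.

\section{General solution}
\label{sec:general}

Take stable traps with $0<\beta<1$; a constant factor in $\psi$ can be absorbed in $D$. Let the sphere obey the grain growth law
\begin{equation}
\label{eqn:growth}
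R(t)^{1/\alpha}=R_0^{1/\alpha}+Kt,\qquad \alpha=\beta/2 .
\end{equation}
We introduce
\begin{equation}
\fl
t_0=\frac{R_0^{1/\alpha}}{K},\qquad s=t+t_0,\qquad w=\frac{r^2}{4Ds^\beta},\qquad
z=\frac{K^\beta}{4D},\qquad Y=\ln\Big(1+\frac{T}{t_0}\Big).
\end{equation}
The sphere is now the fixed interval $0\le w<z$. A beta integral gives
\begin{equation}
\label{eqn:power}
\LL s^a=-\frac{\Gamma(\beta-a)}{\Gamma(-a)}\,s^{a-\beta},\qquad \Real a<\beta .
\end{equation}
We therefore look for solutions of $\LL h=0$ of the form $h_p=s^pF_d(p,w)$, with
\begin{equation}
\label{eqn:F}
F_d(p,w)=\sum_{k=0}^\infty\frac{\Gamma(\beta k-p)}{\Gamma(-p)}\,\frac{w^k}{k!\,(d/2)_k}.
\end{equation}
This Fox--Wright function is entire in $w$ and analytic for $\Real p<\beta$, and $F_d(p,0)=F_d(0,w)=1$. The operator $\LL$ may be applied term by term, since it multiplies the $k$th coefficient by at most a power of $k$. We have
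\[
D\nabla^2(r^2/4D)^{k+1}=(k+1)(k+d/2)(r^2/4D)^k .
\]
Hence the Laplacian of term $k+1$ cancels the contribution (\ref{eqn:power}) of term $k$, and $\LL h_p=0$. Written for $F=F_d(p,\cdot)$, this equation is
\begin{equation}
\label{eqn:ode}
\fl
wF''+\frac d2F'+\int_0^\infty\big[(1+y)^pF(w_y)-F(w)\big]\nu(dy)=0,\qquad w_y=\frac{w}{(1+y)^{\beta}} .
\end{equation}

Start the particle at a given $w<z$. For $\Real p<0$ the martingale $h_p$ is bounded, and it tends to zero on $\{\zeta=\infty\}$. Optional stopping and (\ref{eqn:exit}) give
\begin{equation}
\label{eqn:stop}
F_d(p,z)\,\E_w\big[e^{pY};T<\infty\big]=F_d(p,w).
\end{equation}
Letting $p\uparrow0$ shows that $T<\infty$ almost surely.

For real $0<p<\beta$ we write
\begin{equation}
\label{eqn:Fpos}
F_d(p,w)=1-\frac{p}{\Gamma(1-p)}\sum_{k\ge1}\frac{\Gamma(\beta k-p)\,w^k}{k!\,(d/2)_k}.
\end{equation}
This decreases in $w$ from $1$ to $-\infty$, so it has one positive root $w_*(p)$. The root is simple and is analytic in $p$. It tends to $\infty$ as $p\downarrow0$ and to $0$ as $p\uparrow\beta$.

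If $z<w_*(p)$, then $h_p\ge F_d(p,z)s^p>0$ in the sphere, and Fatou's lemma gives $\E_we^{pY}<\infty$. Conversely, if $\E_0e^{pY}<\infty$, dominated convergence extends (\ref{eqn:stop}) to this $p$. With $w=0$ this forces $F_d(p,z)>0$. Thus $\E_0e^{pY}$ is finite exactly when $z<w_*(p)$, and so $w_*$ is nonincreasing. Being analytic and not constant, it is strictly decreasing. Its inverse defines the exponent:
\begin{equation}
\label{eqn:theta}
F_d(\theta,z)=0,\qquad 0<\theta<\beta .
\end{equation}
\emph{Equation (\ref{eqn:theta}) has a unique solution $\theta=\theta(z)$, which decreases continuously from $\beta$ to $0$ as $z$ goes from $0$ to $\infty$.}

For $\Real p<\theta$, dominated convergence now gives (\ref{eqn:stop}) for all $w$. The case $w=0$ shows that $F_d(p,z)\ne0$ there. We have obtained the exact solution,
\begin{equation}
\label{eqn:main}
\E_w\Big(1+\frac T{t_0}\Big)^p=\frac{F_d(p,w)}{F_d(p,z)},\qquad \Real p<\theta(z).
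\end{equation}

For a uniform initial density, $\langle w^k\rangle=z^k(d/2)/(d/2+k)$, and therefore $\langle F_d(p,w)\rangle=F_{d+2}(p,z)$. Mellin inversion then gives the surviving fraction at all times $t>0$:
\begin{equation}
\label{eqn:S}
\fl
S(t)=\frac1{2\pi i}\int_{p_0-i\infty}^{p_0+i\infty}\frac{F_{d+2}(p,z)}{F_d(p,z)}\Big(1+\frac t{t_0}\Big)^{-p}\frac{dp}p,\qquad 0<p_0<\theta .
\end{equation}
The integral is a principal value. Inserting (\ref{eqn:S}) in (\ref{eqn:density}) gives the density.

\section{Special solutions}
\label{sec:special}

At $\beta=1$ there are no traps and the growth is parabolic. Equations (\ref{eqn:power})--(\ref{eqn:F}) remain valid, and
\begin{equation}
F_d(p,w)=\Phi(-p,d/2;w)
\end{equation}
is Kummer's function. Equation (\ref{eqn:main}) becomes the classical formula of Shepp's type. In this case we let $\theta(z)\in(0,\infty)$ denote the smallest positive zero of $F_d(\cdot,z)$. It is the lowest eigenvalue of $-w\partial_w^2-(d/2-w)\partial_w$ on $[0,z]$ with absorption at $z$. Kummer's transformation turns $F_d(p,z)=0$ into $\Phi(p+d/2,d/2;-z)=0$, which is the boundary condition of Forsberg and Massih (2008).

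For quartic growth, $R^4=R_0^4+Kt$, we have $\beta=1/2$. Separating even and odd $k$ gives, in three dimensions,
\begin{eqnarray}
F_3(p,w)&=&{}_1F_3\Big(-p;\frac12,\frac34,\frac54;\frac{w^2}{16}\Big)\nonumber\\
&&+\frac{2w}3\,\frac{\Gamma(\frac12-p)}{\Gamma(-p)}\;{}_1F_3\Big(\frac12-p;\frac32,\frac54,\frac74;\frac{w^2}{16}\Big).
\end{eqnarray}

For general $\beta<1$, the behaviour near $p=0$ is governed by
\begin{equation}
\fl
W_d(w)=-\partial_pF_d(0,w)=\sum_{k\ge1}V_k(w),\qquad V_k(w)=\frac{\Gamma(\beta k)\,w^k}{k!\,(d/2)_k}.
\end{equation}
For example, (\ref{eqn:main}) gives $\E\ln[R(T)/R_0]=\alpha[W_d(z)-W_{d+2}(z)]$ for a uniform initial density. Stirling's formula and Laplace's method, or the theorem of Wright (1935), give for large $w$
\begin{equation}
\label{eqn:Wasym}
\fl
W_d(w)\sim\frac{\Gamma(d/2)(2-\beta)^{(d-1)/2}}{\sqrt\beta}\,Z^{-d/2}e^{Z},\qquad
Z=(2-\beta)\big(\beta^\beta w\big)^{1/(2-\beta)} .
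\end{equation}

We shall need bounds on $F_d$ in terms of $W_d$. Log-convexity of $\Gamma$ shows that, for $0\le a\le1$, the ratio $\Gamma(x+a)/\Gamma(x)$ increases with $x$ and is at most $x^a$. Consequently $(k+1)V_{k+1}\le wV_k$, and so $\sum_k kV_k\le(1+w)W_d$. Jensen's inequality for the weights $V_k/W_d$ then yields
\begin{equation}
\label{eqn:Fbound}
\fl
c_1aW_d(w)\le F_d(-a,w)-1\le c_2a(1+w)^aW_d(w),\qquad 0<a\le1 .
\end{equation}
Also, $F_d(-a,w)$ increases with $a$ and with $w$.

In the same way, (\ref{eqn:Fpos}) and (\ref{eqn:theta}) give
\[
(1+z)^{-\theta}W_d(z)\le\frac{\Gamma(1-\theta)}{\theta}\le\frac{\Gamma(\beta-\theta)}{\Gamma(\beta)}\,W_d(z).
\]
The term $k=1$ of (\ref{eqn:Fpos}) alone gives $\theta\le d/(2z)$, so $(1+z)^\theta\to1$ as $z\to\infty$. For $z\to0$ the terms with $k\ge2$ are $O(z^2)$. The two limits of the exponent are therefore
\begin{equation}
\label{eqn:limits}
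\fl
\beta-\theta\sim\frac{2\beta z}{d\,\Gamma(1-\beta)}\quad(z\to0),\qquad
\theta\sim\frac1{W_d(z)}\quad(z\to\infty).
\end{equation}

\section{Evaluation}
\label{sec:evaluate}

\textit{The exactly solvable case.} We first show that, in the setting of section \ref{sec:general}, the only zero of $F_d(\cdot,z)$ on the line $\Real p=\theta$ is a simple zero at $\theta$.

Put $\phi=F_d(\theta,\cdot)$. Then $\phi>0$ on $[0,z)$, $\phi(z)=0$ and $\phi'(z)<0$. For $w<w'<z$ we have $\theta(w')>\theta$. By (\ref{eqn:main}), the ratio $F_d(p,w)/F_d(p,w')$ is thus the moment generating function of a nonnegative variable in a half-plane containing the line $\Real p=\theta$. This has two consequences on $[0,z)$:
\begin{itemize}
\item $|F_d(\theta+i\omega,w)|/\phi(w)$ is nondecreasing in $w$, for real $\omega$;
\item $\partial_pF_d(\theta,w)/\phi(w)$ is nonincreasing in $w$.
\end{itemize}

Suppose that $F_d(\theta+i\omega,z)=0$ with $\omega\ne0$. Then $g=F_d(\theta+i\omega,\cdot)/\phi$ is smooth on $[0,z]$, with $g(0)=1$. Evaluate (\ref{eqn:ode}) at $w=z$ for $g\phi$, and subtract $g(z)$ times the equation for $\phi$. With $z_y=z(1+y)^{-\beta}$, we find
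\[
\fl
2z\phi'(z)g'(z)+\int_0^\infty(1+y)^\theta\phi(z_y)\big[(1+y)^{i\omega}g(z_y)-g(z)\big]\nu(dy)=0 .
\]
Multiply by $\overline{g(z)}$ and take the real part. Since $|g|$ is nondecreasing, both the first term and the integrand become nonpositive, so both vanish. This forces $(1+y)^{i\omega}g(z_y)=g(z)$ for all $y>0$. That is impossible, because $g(z_y)\to1$ as $y\to\infty$ while $(1+y)^{i\omega}$ has no limit.

Suppose next that $\partial_pF_d(\theta,z)=0$, and put $g=\partial_pF_d(\theta,\cdot)/\phi$. The same subtraction, applied to the $p$-derivative of (\ref{eqn:ode}), gives
\[
\fl
2z\phi'(z)g'(z)+\int_0^\infty(1+y)^\theta\phi(z_y)\big[\ln(1+y)+g(z_y)-g(z)\big]\nu(dy)=0 .
\]
Now $g$ is nonincreasing, so the first term is nonnegative and the integral is positive. This is again a contradiction.

We can now use the Wiener--Ikehara theorem (Korevaar 2004, chapter III). It states that $N(y)\sim ce^y$ if $N$ is nondecreasing, $\int e^{-\xi y}dN(y)$ converges for $\Real\xi>1$, and this transform minus $c/(\xi-1)$ extends continuously to $\Real\xi=1$. Take $dN=e^{(\theta+1)y}\,\PP(Y\in dy)$. Its transform is the average of (\ref{eqn:main}) at $p=\theta+1-\xi$, so the theorem applies. Integrating $\PP(Y>y)=\int_y^\infty e^{-(\theta+1)y'}dN(y')$ by parts, we obtain
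\begin{equation}
\label{eqn:tail}
S(t)\sim A\Big(\frac t{t_0}\Big)^{-\theta},\qquad
A=\frac{\langle F_d(\theta,w)\rangle}{\theta\,|\partial_pF_d(\theta,z)|}>0 .
\end{equation}
For a uniform initial density the numerator is $F_{d+2}(\theta,z)$. The number of particles per unit volume decays as $t^{-\theta-\alpha d}$.

To find the density profile, put $q=Q/R(t)$ in (\ref{eqn:density}), and define $v_T=(T+t_0)/s$ and
\[
\chi(v)=\Lambda(Qv^{\beta/2})\,E_\beta\big(-Q^2(1-v)^\beta/4z\big).
\]
For fixed $Q$, equation (\ref{eqn:density}) becomes
\[
\hat C=\chi(0)S(t)-\E\big[\chi(v_T)-\chi(0);\,v_T\le1\big]+O(s^{-\beta}).
\]
By (\ref{eqn:tail}), $\PP(v_T>v)/S(t)\to v^{-\theta}$ for each $v>0$. Since $\chi(v)-\chi(0)=O(v^\beta)$, the range $v_T\le\epsilon$ contributes at most $c\,\epsilon^{\beta-\theta}S(t)$. As $\theta<\beta$, it follows that
\begin{equation}
\label{eqn:profile}
\lim_{t\to\infty}\frac{\hat C(Q/R(t),t)}{S(t)}=\chi(0)-\theta\int_0^1\frac{\chi(v)-\chi(0)}{v^{1+\theta}}\,dv .
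\end{equation}
The distribution of $X(t)/R(t)$ among the survivors therefore converges, and the limit does not depend on the initial density. The $Q^2$ term shows that its mean square is
\[
\frac{d\,\Gamma(1-\theta)}{2z\,\Gamma(1+\beta-\theta)}-\frac{\theta}{\beta-\theta}.
\]

\medskip
\textit{General traps at critical growth.} Let the traps have any tail index $\kappa\in(0,\infty]$, and let $\theta$ be the exponent belonging to $\beta=\min(\kappa,1)$. We prove that
\begin{equation}
\label{eqn:universal}
\fl
\frac{R(t)^2\psi(1/t)}{4D}\to z\in(0,\infty)\qquad\Longrightarrow\qquad
\lim_{t\to\infty}\frac{-\ln S(t)}{\ln t}=\min\{\theta(z),\kappa\}.
\end{equation}

Fix $0<p<\kappa$. Redefine $w=r^2\psi(1/t)/4D$, and put $H=t^pF_d(p,w)$. From (\ref{eqn:gen}),
\[
\LL\big[t^p\psi(1/t)^k\big]=\gamma_k(t)\,t^p\psi(1/t)^{k+1},
\]
where
\[
\gamma_k(t)=\int(1+y)^{p-1}\Big[\frac{\psi(\lambda_y)}{\psi(1/t)}\Big]^k\big[p-k\eta(\lambda_y)\big]\,\Pi_t(dy).
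\]
Here $\lambda_y=1/[t(1+y)]$, $\eta(\lambda)=\lambda\psi'(\lambda)/\psi(\lambda)$ and $\Pi_t(dy)=\Pi(t\,dy)/[t\psi(1/t)]$. Concavity and regular variation of $\psi$ give $0<\eta\le1$, and $\eta(\lambda)\to\beta$ as $\lambda\to0$.

The Laplace transform of $\Pi_t$ is $\psi(\lambda/t)/[\lambda\psi(1/t)]$, which tends to $\lambda^{\beta-1}$. Hence $\Pi_t$ converges vaguely to $y^{-\beta}dy/\Gamma(1-\beta)$, or to $\delta_0$ if $\beta=1$. The tails $\int_M^\infty(1+y)^{p-1}\Pi_t(dy)$ are small for large $M$, uniformly in large $t$. For $\kappa<\infty$ this follows from Potter's bound and (\ref{eqn:elem}), since $p<\kappa$. For $\kappa=\infty$ it follows from the finiteness of the moments. Therefore, for large $t$,
\[
|\gamma_k(t)|\le c(1+k),\qquad
\gamma_k(t)\to-\frac{\Gamma(\beta k+\beta-p)}{\Gamma(\beta k-p)} ,
\]
where the limit is read as $p-k$ if $\beta=1$.

These limits are the coefficients that produced the cancellation in section \ref{sec:general}. By dominated convergence, $\LL H=o(t^p\psi(1/t))$ uniformly for bounded $w$. Since $\gamma_0$ has a positive limit, for each $\epsilon>0$ there is a $t_1$ such that
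\begin{equation}
\label{eqn:supersub}
\LL(H-\epsilon t^p)\le0\le\LL(H+\epsilon t^p)\qquad\textrm{for } t\ge t_1,\ w\le 2z .
\end{equation}

Suppose first that $p<\theta$. Then $F_d(p,\cdot)\ge2\epsilon$ on $[0,z']$, for some $z'\in(z,2z)$ and some $\epsilon>0$. This follows from section \ref{sec:general} if $\beta<1$, and from Sturm's comparison theorem if $\beta=1$. For large $t_1$ the sphere lies in $w\le z'$ at all times $t\ge t_1$. So, from internal time $U(t_1)$ on, $H-\epsilon t^p$ gives a supermartingale bounded below by $\epsilon\sigma_u^p$. Fatou's lemma gives
\[
\E\,T^p\le t_1^p+c\,\E\,\sigma_{U(t_1)}^p<\infty .
\]
Thus $S(t)=O(t^{-p})$ for every $p<\min(\theta,\kappa)$.

For the opposite bound, (\ref{eqn:onetrap}) suffices if $\kappa\le\theta$. Otherwise take $\theta<p<\kappa$. For the same reasons as above, $F_d(p,z'')<-\epsilon$ for some $z''<z$ and $\epsilon>0$. For large $t_1$, the smaller expanding sphere $w<z''$ lies inside the actual one at all times $t\ge t_1$. On its surface $H+\epsilon t^p<0$.

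With positive probability, at a suitable fixed internal time, the particle is unabsorbed, its physical time lies in a bounded interval $[t_1,t_2]$, and it is so near the centre that $H\ge t_1^p/2$. From that moment, stop the submartingale $H+\epsilon t^p$ at the smaller surface or at $U(t)$, whichever comes first. For $t>t_2$ this gives, with the help of (\ref{eqn:jump}),
\[
c\le\E\big[\sigma_{U(t)}^p;\,T>t\big]\le(2t)^pS(t)+m(t)\int_t^\infty(2y)^p\nu(dy).
\]
If $\kappa<\infty$, Karamata's theorem and (\ref{eqn:onetrap}) bound the last term by a constant times $t^pS(t)$. If $\kappa=\infty$ the last term tends to zero, since $m(t)=O(t)$. In both cases $S(t)\ge ct^{-p}$ for large $t$. This proves (\ref{eqn:universal}).

For parabolic growth, $R^2=R_0^2+Kt$, and $\kappa>1$, we have $z=K\psi'(0)/4D$. Then $\theta(z)$ is the Kummer exponent computed with the effective diffusivity. By (\ref{eqn:universal}), \emph{this is the true exponent if and only if $\kappa\ge\theta(z)$}. The reduction is thus justified for Speight's traps. For any power-law tail it fails once $K$ is small enough, even if the mean trapping time is finite, because $\theta\to\infty$ as $z\to0$.

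\medskip
\textit{Slow growth.} Let $\kappa<\infty$ and $R(t)^2\psi(1/t)\to0$, with $R$ otherwise arbitrary. Define
\[
I(t)=\frac1{2dD}\int_1^t\nb(v)\,d\big[R(v)^2\big].
\]
We prove that $m$ is slowly varying and that
\begin{eqnarray}
S(t)\sim m(t)\,\nb(t),\label{eqn:slow1}\\
m(\infty)=\frac{\E\,R(T)^2-\langle r^2\rangle}{2dD}<\infty\quad\textrm{if } I(\infty)<\infty,\label{eqn:slow2}\\
\ln m(t)\sim I(t)\quad\textrm{if } I(\infty)=\infty.\label{eqn:slow3}
\end{eqnarray}

Fix $0<\epsilon<1/4$ and put $t'=(1-2\epsilon)t$. A survivor at time $t$ is either held in one trap from $t'$ until after $(1-\epsilon)t$, or is in motion at some time in between. In the second case, more than $\epsilon t$ of physical time must pass before $B$ leaves the ball of radius $R(t)$.

The internal time $\zeta'$ needed to leave that ball has mean at most $R(t)^2/2dD$, and it is independent of the later increments of $\sigma$. Hence
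\[
\PP(\sigma_{\zeta'}>\epsilon t)\le2\,\E\big[1-e^{-\sigma_{\zeta'}/\epsilon t}\big]
\le\frac{R(t)^2\psi(1/t)}{\epsilon\,dD}\to0 .
\]
Together with (\ref{eqn:jump}), this gives
\begin{equation}
\label{eqn:split}
S(t)\le\int_0^{t'}\nb\big((1-\epsilon)t-v\big)\,dm(v)+o(1)\,S(t').
\end{equation}
The integral is at most $m(t)\nb(\epsilon t)$. So the ratio $\mathcal Q=S/(m\nb)$ satisfies $\mathcal Q(t)\le c+o(1)\mathcal Q(t')$. Being locally bounded on $[1,\infty)$, it is bounded there. By (\ref{eqn:elem}) it follows that
\[
m(2t)-m(t)\le S(t)R(2t)^2/2dD=o(m(t)),
\]
so $m$ is slowly varying.

Now split the integral in (\ref{eqn:split}) at $v=\epsilon t$. It is at most
\[
m(\epsilon t)\,\nb(t')+[m(t)-m(\epsilon t)]\,\nb(\epsilon t).
\]
Thus $\limsup\mathcal Q\le(1-2\epsilon)^{-\kappa}$. Letting $\epsilon\to0$ and using (\ref{eqn:onetrap}) proves (\ref{eqn:slow1}).

Next put
\[
M(t)=\E\,R(T\wedge t)^2-\langle r^2\rangle=M(0)+\int_0^tS\,d[R^2].
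\]
Stopping the martingale $|B_u|^2-2dDu$ at $\zeta\wedge U(t)$ gives
\[
0\le M(t)-2dD\,m(t)\le R(t)^2S(t)=o(m(t)).
\]
Hence $M\sim2dD\,m$, and $d\ln M=S\,d[R^2]/M=(1+o(1))\,dI$. This proves (\ref{eqn:slow2}) and (\ref{eqn:slow3}).

For $\kappa<1$ there is a criterion that needs no assumption on the growth rate: \emph{$S(t)/\nb(t)$ has a finite limit if and only if $I(\infty)<\infty$.} Indeed, $I(\infty)<\infty$ implies $R^2\nb\to0$ by dominated convergence, and $\psi(1/t)\sim c\,\nb(t)$, so (\ref{eqn:slow1}) and (\ref{eqn:slow2}) apply. Conversely, if $S/\nb$ is bounded, then $\E\,\zeta=m(\infty)<\infty$ by (\ref{eqn:onetrap}). Wald's identity gives $\E\,R(T)^2<\infty$, that is, $\int S\,d[R^2]<\infty$. A second use of (\ref{eqn:onetrap}) gives $I(\infty)<\infty$.

\medskip
\textit{Fast growth.} With positive probability the particle is still in $r<R_0$, and in motion, after any prescribed time. To prove $S(\infty)>0$, it is therefore enough to restart it there at a late time and to bound the subsequent crossing probability by a number less than one.

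For general traps, the maximal inequality for $|B_u|^2$ and (\ref{eqn:elem}) bound the probability of a crossing during $[2^n,2^{n+1}]$ by
\[
\frac{R_0^2+2dD\,\E\,U(2^{n+1})}{R(2^n)^2}\le\frac{c}{R(2^n)^2\psi(2^{-n})}.
\]
For $R\sim(Kt)^\alpha$ with $\alpha>\beta/2$ this is summable, and so $S(\infty)>0$.

For stable traps the exact solution locates the threshold. Suppose that $z(t)=R(t)^2/(4Dt^\beta)$ is nondecreasing for $t\ge1$, and let $Z(t)=(2-\beta)[\beta^\beta z(t)]^{1/(2-\beta)}$. We prove that
\begin{equation}
\label{eqn:test}
S(\infty)>0\qquad\Longleftrightarrow\qquad\int_1^\infty Z(t)^{d/2}e^{-Z(t)}\,\frac{dt}t<\infty .
\end{equation}
This has the form of Kolmogorov's test for Brownian motion. For the one-dimensional maximum, compare Nane (2009).

Let $y_n=L^n$ and $z_n=z(e^{y_n})$, with $L>2$ to be chosen. By (\ref{eqn:Wasym}) and monotonicity, the integral in (\ref{eqn:test}) converges if and only if $\sum_ny_n/W_d(z_n)$ does. We apply (\ref{eqn:main}) with $s=t$ and $w=r^2/(4Dt^\beta)$, taking for $t_0$ the time of the restart.

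Suppose that the sum converges, and restart the particle late enough that $w\le1$. A crossing during $[e^{y_n},e^{y_{n+1}}]$ requires the level $z_n$ to be reached with $Y\le y_{n+1}$. By Markov's inequality with $a=1/y_{n+1}$, and by (\ref{eqn:Fbound}), this has probability at most
\[
e\,\frac{F_d(-a,1)}{F_d(-a,z_n)}\le\frac{c\,y_{n+1}}{W_d(z_n)} .
\]
These bounds are summable, so $S(\infty)>0$.

Conversely, suppose that $S(\infty)>0$. Indices with $\ln(1+z_{n+1})>y_n$ contribute a finite amount to $\sum_ny_n/W_d(z_{n+1})$, because $W_d(w)\ge cw$. For any other index put $a=1/y_n$. Then (\ref{eqn:Fbound}) gives
\[
F_d(-a,z_{n+1})\le c_3F_d(-a/2,z_{n+1}),
\]
with $c_3$ independent of $L$ and $n$. Choose $L$ so that $c_3e^{1-L/2}\le1/2$.

Let $Y$ refer to the passage to the level $z_{n+1}$ from any $w<z_{n+1}$. Since $F_d(-a,w)\ge F_d(-a/2,w)\ge1$, equation (\ref{eqn:main}) gives
\begin{eqnarray*}
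\PP_w\big(Y\le(L-2)y_n\big)&\ge&\E_we^{-aY}-e^{1-L/2}\,\E_we^{-aY/2}\\
&\ge&\frac1{2F_d(-a,z_{n+1})}\ \ge\ c\min\Big\{1,\frac{y_n}{W_d(z_{n+1})}\Big\}\equiv\pi_n .
\end{eqnarray*}
A survivor at time $e^{y_n}$ that is in motion again by time $e^{2y_n}$ is therefore absorbed by time $e^{y_{n+1}}$ with probability at least $\pi_n$. The probability of remaining trapped throughout $[e^{y_n},e^{2y_n}]$ is at most
\[
\E\,U(e^{y_n})\,\nb(e^{2y_n}-e^{y_n})=O(e^{-\beta y_n}).
\]
Hence $S(e^{y_n})-S(e^{y_{n+1}})\ge\pi_n[S(\infty)-o(1)]$. The left-hand sides have a finite sum, so $\sum\pi_n<\infty$. Thus $\sum_ny_n/W_d(z_{n+1})<\infty$, which completes the proof of (\ref{eqn:test}).

\section{Summary}
\label{sec:summary}

We have extended the parabolic solution for an expanding absorbing sphere to every growth exponent $\alpha<1/2$ and every dimension, for stable traps of the matching index $\beta=2\alpha$. Equations (\ref{eqn:main}), (\ref{eqn:S}) and (\ref{eqn:density}) give the release time, the surviving fraction and the density at all times. Equations (\ref{eqn:theta}), (\ref{eqn:tail}) and (\ref{eqn:profile}) give the decay exponent, the amplitude and the limiting profile.

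For general traps of tail index $\kappa$, with $\beta=\min(\kappa,1)$, there are three regimes. If $\alpha<\beta/2$ and $\kappa<\infty$, the surviving fraction is asymptotically proportional to the trapping tail $\nb(t)$. If $R^2\psi(1/t)$ has a positive finite limit, it decays as $t^{-\min(\theta,\kappa)+o(1)}$. If $\alpha>\beta/2$, a positive fraction is never released. The borders of the slow and fast regimes are resolved by (\ref{eqn:slow1})--(\ref{eqn:slow3}) and, for stable traps, by (\ref{eqn:test}).

The closed form requires the growth and trapping exponents to match, and we do not claim one for non-parabolic growth without traps. For traps that are not stable, we have found the exponent at critical growth but not the amplitude. Slow growth with light-tailed traps has not been treated here.

\section*{References}
\begin{harvard}
\item[] Allwright J 2022 \textit{Proc. Edinb. Math. Soc.} \textbf{65} 53--79
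\item[] Ascione G, Patie P and Toaldo B 2022 Non-local heat equations with moving boundary, arXiv:2203.09850
\item[] Ascione G, Pirozzi E and Toaldo B 2020 \textit{Ann. Appl. Probab.} \textbf{30} 1130
\item[] Atkinson H V 1988 \textit{Acta Metall.} \textbf{36} 469
\item[] Bingham N H, Goldie C M and Teugels J L 1987 \textit{Regular Variation} (Cambridge: Cambridge University Press)
\item[] Bouchaud J-P and Georges A 1990 \textit{Phys. Rep.} \textbf{195} 127
\item[] Bray A J and Smith R 2007 Survival of a diffusing particle in an expanding cage, arXiv:0705.0501
\item[] Breiman L 1967 \textit{Proc. Fifth Berkeley Symp. on Mathematical Statistics and Probability} vol 2, part 2, p 9
\item[] Forsberg K and Massih A R 2008 Diffusion of particles in an expanding sphere with an absorbing boundary, arXiv:0801.2032
\item[] Grebenkov D S 2010 \textit{Phys. Rev.} E \textbf{81} 021128
\item[] Korevaar J 2004 \textit{Tauberian Theory} (Berlin: Springer)
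\item[] Krapivsky P L and Redner S 1996 \textit{Am. J. Phys.} \textbf{64} 546
\item[] Le Vot F, Abad E and Yuste S B 2017 Continuous-time random-walk model for anomalous diffusion in expanding media, arXiv:1706.06793
\item[] Magdziarz M and Schilling R L 2015 Asymptotic properties of Brownian motion delayed by inverse subordinators, arXiv:1311.6043
\item[] Nane E 2009 Laws of the iterated logarithm for a class of iterated processes, arXiv:0806.3126
\item[] Novikov A A 1981 \textit{Math. USSR Sb.} \textbf{38} 495
\item[] Patie P 2008 \textit{ALEA Lat. Am. J. Probab. Math. Stat.} \textbf{4} 31
\item[] Redner S 2001 \textit{A Guide to First-Passage Processes} (Cambridge: Cambridge University Press)
\item[] Roscani S D 2017 \textit{Electron. J. Differential Equations} \textbf{2017} no 44
\item[] Shepp L A 1967 \textit{Ann. Math. Statist.} \textbf{38} 1912
\item[] Speight M V 1969 \textit{Nucl. Sci. Eng.} \textbf{37} 180
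\item[] Wright E M 1935 \textit{J. London Math. Soc.} \textbf{10} 286
\end{harvard}

\end{document}
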